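\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,theorem,cite}

\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:\,}}{{\mbox{\,$\blacksquare$}\par\medskip}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\allowdisplaybreaks

\begin{document}

\title{Age of Information in Multi-Hop Energy Harvesting Networks: The Price of Finite Batteries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

%============
\begin{abstract}
A network of energy harvesting nodes is considered, in which any number of sensors, with arbitrary priorities, send status updates along fixed routes of at most $n$ hops. Each node harvests according to its own Poisson process, can store $B$ energy units, and spends one unit per transmission. The {\it price of finite batteries} is defined as the largest ratio, over all such networks, of the minimum long term average {\it age of information} (AoI) to its infinite-battery value. It is shown that this price is $n^{1/(B+1)}$, up to a factor polylogarithmic in $n$, for {\it every} $n$ and $B$. When $B$ grows faster than $\sqrt{\ln n}$, the price is determined asymptotically: it equals $(1+o(1))\,n^{1/B}$. Hence, to keep every network within a factor $\gamma$ of its infinite-battery age, batteries of size $(1+o(1))\ln n/\ln\gamma$ are necessary and sufficient, however many nodes and flows there are. The upper bounds are achieved by {\it open-loop} policies that exchange no battery information, while the lower bound holds for centralized policies that know all future energy arrivals. It is then shown that, for each fixed $B$, approximating the minimum AoI within $n^{1/(B+1)-\epsilon}$ is NP-hard, so the exponent is also optimal among polynomial-time algorithms unless P${}={}$NP. Finally, for a single flow on a homogeneous line the price is shown to be only logarithmic in $n$, and its asymptotic value is found in closed form.
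\end{abstract}

%============
\section{Introduction}

Sensors that live on harvested energy often reach their destinations through relays that also live on harvested energy, and that serve other sensors as well. The freshness of the delivered data is measured by the {\it age of information} (AoI), the time since the newest delivered update was generated \cite{survey}. An update is held up by any empty battery on its route, and forwarding it may empty a battery that another flow is about to need. Two questions follow: how much freshness is lost because the batteries are finite, and how should the nodes be run? In this work, we answer both in the worst case over networks with fixed routes, for every battery size.

The single-sensor problem is well understood. With Poisson energy arrivals of unit rate, the minimum average age is about $0.9012$ with a unit battery and $1/2$ with an infinite one \cite{wu}. Arafa, Yang, Ulukus and Poor \cite{arafa}, and independently Bacinoglu, Sun, Uysal and Mutlu \cite{bacinoglu}, show that energy-dependent age thresholds are optimal for every finite battery. Erasures are treated in \cite{feng} for an infinite battery, and in \cite{arafa-erasure} for a unit battery shared by several sources. Among the questions raised in \cite{arafa} are the treatment of updates with different priorities, and the design of simple policies with provable guarantees for settings in which exact optimization is too involved.

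Less is known about networks. The closest work is that of Arafa and Ulukus \cite{two-hop}, who find an optimal online policy for one flow over two hops with infinite batteries. Multi-hop AoI without energy storage is studied in, e.g., \cite{bedewy,yates-line,talak}. In particular, \cite{yates-line} shows that a line of $n$ nodes which transmit at Poisson times has age linear in $n$. Throughput utilities in energy harvesting networks with finite batteries are optimized in \cite{huang}, but the age is not a function of throughput alone. We know of no earlier characterization of the optimal age in general multi-hop networks with finite batteries.

In this paper, we keep the energy and channel model of \cite{arafa} and allow an {\it arbitrary network}, with arbitrary harvesting rates and flow priorities. We show that the worst-case ratio of the optimal age to its infinite-battery value is $n^{1/(B+1)}$ up to polylogarithmic factors, where $n$ is the number of hops and $B$ is the battery size. For one sensor, a unit battery costs a factor of $1.8$. In a network it can cost about $\sqrt n$, a second unit reduces this to about $n^{1/3}$, and of order $\ln n$ units reduce it to a constant, which we determine. The policies that achieve these bounds draw their timetables in advance. We also show that the exponent $1/(B+1)$ is the threshold of efficient approximability. Finally, we find the asymptotically optimal age of a line network, which shows that the polynomial loss comes from the {\it sharing} of batteries among flows.

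We acknowledge several ideas from other fields. An exponent of the form $1/B$ appears in the work of Cole, Maggs and Sitaraman \cite{cole} on wormhole routers with $B$ virtual channels, and our converse is inspired by their network in which every $B+1$ messages share a link. Random offsets for packet scheduling go back to Leighton, Maggs and Rao \cite{lmr}. Our hardness proof adapts a reduction of Chekuri and Khanna \cite{chekuri} for packing programs, and our use of disjoint witnesses is in the spirit of \cite{bk}. The present problem differs from these in that the resource is replenished at random, on a different time scale at each node, and in that the age is sensitive to long {\it runs} of lost updates, so that a small loss probability is not enough.

%============
\section{System Model and Problem Formulation}

We consider finitely many nodes and finitely many flows. Flow $f$ has a weight $w_f>0$ and a route $P_f$, which is a sequence of at most $n$ distinct nodes. The first node of $P_f$ is the sensor of $f$, and can generate a time-stamped packet at any moment. Each node of the route passes packets to the next one, and the last node passes them to the destination of $f$. A transmission moves one packet over one hop. It is instantaneous and error-free, and costs the transmitter one energy unit. Nodes may store packets for any length of time, or discard them.

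Node $v$ has a battery of size $B_v\geq B$, which is full at time $0$. Energy units arrive at $v$ according to a Poisson process of rate $\mu_v>0$, independently across nodes, and are lost when the battery is full. This is the incremental battery recharge model of \cite{arafa}. We write $H_v(I)$ for the number of arrivals in an interval $I$. The arrival processes are defined on the whole real line, with no effect before time $0$. We use three properties of a battery.
\begin{itemize}
\item[(E1)] Node $v$ transmits at most $B_v+H_v(I)$ times in $I$.
\item[(E2)] If $v$ is empty just before $t$, then there is a transmission time $s<t$ such that $v$ transmits at least $B+H_v((s,t))$ times in $[s,t)$.
\item[(E3)] If $H_v(I)\geq B$ and $v$ transmits fewer than $B$ times in $I$, then $v$ is not empty at the end of $I$.
\end{itemize}
For (E2), take the first transmission after the battery was last full. For (E3), note that either the battery is full at some time in $I$, or no arrival in $I$ is lost.

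The age $a_f(t)$ is $t$ minus the time stamp of the freshest packet of $f$ delivered by time $t$, with $a_f(t)=t$ before the first delivery. The quantity of interest is
\begin{align} \label{eq_rho}
\rho\triangleq\inf\ \limsup_{T\rightarrow\infty}\frac{1}{T}\,\E\left[\int_0^T\sum_f w_f\,a_f(t)\,dt\right],
\end{align}
where the infimum is over all online policies, possibly centralized and randomized. All of our lower bounds hold for offline policies as well. With one node and one flow, (\ref{eq_rho}) is the problem of \cite{arafa}, apart from the initial battery level, which does not affect $\rho$.

Throughout, the constants $C,C_1,C_2$, and those hidden in $O(\cdot)$, are absolute unless stated otherwise. We write $x_+\triangleq\max\{x,0\}$.

%============
\section{The Infinite Battery Benchmark and the Main Result}

If only the average energy rates mattered, the optimal age would be the value of the convex program
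\begin{align} \label{eq_fluid}
\rho_\infty\triangleq\min_{r_f>0}\quad\sum_f\frac{w_f}{2r_f}\qquad\mbox{s.t.}\quad\sum_{f:\,v\in P_f}r_f\leq\mu_v,\quad\forall v.
\end{align}
From now on $\{r_f\}$ denotes its solution. The next lemma is the network form of the standard infinite-battery bound \cite{wu,two-hop}.

\begin{lemma} \label{lem_fluid}
Every network satisfies $\rho\geq\rho_\infty$.
\end{lemma}

\begin{Proof}
Let $N_f$ be the number of packets of $f$ delivered by time $T$. The area under $a_f$ on $[0,T]$ is at least $T^2/(2(N_f+1))$. By Jensen's inequality, the cost over $[0,T]$ is at least $\sum_fw_f/(2\tilde r_f)$, where $\tilde r_f=(\E[N_f]+1)/T$. By (E1), the rates $\tilde r_f$ satisfy the constraints of (\ref{eq_fluid}) up to a factor that tends to $1$ as $T\rightarrow\infty$.
\end{Proof}

We define the {\it price of finite batteries} as
\begin{align}
\Gamma(n,B)\triangleq\sup\ \frac{\rho}{\rho_\infty},
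\end{align}
where the supremum is over all networks with routes of at most $n$ nodes and batteries of size at least $B$. The numbers of nodes and flows, the weights and the harvesting rates are unrestricted. Our main result is the following.

\begin{theorem} \label{thm_main}
There is a constant $C$ such that, for all $n\geq1$ and $B\geq1$,
\begin{align}
\Gamma(n,B)&\leq\left(n\,(2B)^C\right)^{1/B}, \label{eq_up_large}\\
\Gamma(n,B)&\leq C\,n^{1/(B+1)}\ln^4(2n), \label{eq_up_small}\\
\Gamma(n,B)&\geq\left(\frac{n}{C\,B^8\ln(2n)}\right)^{1/(B+1)}. \label{eq_low}
\end{align}
\end{theorem}

We prove (\ref{eq_up_large}) and (\ref{eq_up_small}) in Section~\ref{sec_ach}, and (\ref{eq_low}) in Section~\ref{sec_conv}. By (\ref{eq_up_large}), $\rho\rightarrow\rho_\infty$ as $B\rightarrow\infty$, so $\rho_\infty$ is indeed the infinite-battery optimum. Comparing the three bounds gives the next corollary.

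\begin{corollary} \label{cor_main}
\begin{enumerate}
\item Uniformly in $n$ and $B$, the ratio $\Gamma(n,B)/n^{1/(B+1)}$ lies between constant multiples of $\ln^{-1/2}(2n)$ and $\ln^4(2n)$.
\item If $B\rightarrow\infty$ and $\ln n=o(B^2)$, then $\Gamma(n,B)=(1+o(1))\,n^{1/B}$.
\item For fixed $\gamma>1$, the smallest $B$ with $\Gamma(n,B)\leq\gamma$ is $\ln n/\ln\gamma+O_\gamma(\ln\ln n)$ as $n\rightarrow\infty$.
\end{enumerate}
\end{corollary}

The case $n=1$ covers one battery shared by any number of sources with different priorities. There, the policy behind (\ref{eq_up_large}) is within a factor $1+O(\ln(2B)/B)$ of optimal.

%============
\section{Open-Loop Policies} \label{sec_ach}

\subsection{Large Batteries} \label{sec_large}

Sending each flow periodically is natural, but two flows with the same period may then collide forever. We therefore redraw the phase of each flow from time to time. For a large constant $C_1$, let
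\begin{align} \label{eq_par_large}
z\triangleq\left(n\,(2B)^{C_1}\right)^{1/B},\qquad\lambda\triangleq z\left(1+\frac1B\right),\qquad T_f\triangleq\frac{\lambda}{r_f}.
\end{align}
The time axis of flow $f$ is divided into {\it frames} of length $(B+1)T_f$. For each frame, the sensor draws an independent $U$, uniform on $(0,1)$, and makes $B$ {\it attempts}, at times $(i+U)T_f$ after the start of the frame, $0\leq i\leq B-1$. At an attempt a new packet is generated. Every node that it reaches forwards it at once if the node has energy, and discards it otherwise. Relays thus need no buffer, clock or knowledge of the network.

Consecutive attempts are $T_f$ apart within a frame, and between $T_f$ and $3T_f$ apart across frames. Let $N$ be the number of consecutive failed attempts of $f$, counted backwards from a given attempt and including it. The following lemma is proved in Appendix~\ref{app_large}.

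\begin{lemma} \label{lem_large}
If $C_1$ is large enough, then $\E[N]\leq1/B$, conditionally on the attempt times of $f$.
\end{lemma}

The age $a_f(t)$ is at most the time since the latest attempt plus $3T_fN$, with $N$ counted from that attempt. Each frame contributes $B-1$ gaps of length $T_f$ and one gap of length at most $3T_f$. Hence, the long term average age of $f$ is at most
\begin{align}
\frac{(B-1)T_f^2+9T_f^2}{2(B+1)T_f}+\frac{3T_f}{B}\leq\frac{T_f}{2}\left(1+\frac{13}{B}\right)\leq\frac{z\,e^{14/B}}{2r_f}.
\end{align}
Multiplying by $w_f$ and summing over $f$ proves (\ref{eq_up_large}).

\subsection{Small Batteries} \label{sec_small}

If $B>\ln n$, the right hand side of (\ref{eq_up_large}) is bounded by a constant, and (\ref{eq_up_small}) follows. We therefore assume $B\leq\ln n$. To improve the exponent from $1/B$ to $1/(B+1)$, we let a packet cross its route in stages and retry when it is blocked. Let $J\triangleq\lceil n^{1/(B+1)}\rceil$, let $R$ be the smallest positive even integer with $4^R\geq64B^2R^4J^3$, and let
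\begin{align} \label{eq_par_small}
h\triangleq2\ln\left(64\,nR\,2^B\right),\qquad\Delta_f\triangleq\frac{256BR^2h}{r_f}.
\end{align}
Both $R$ and $h$ are $O(\ln 2n)$. Cut each route into $J$ consecutive {\it segments} of at most $J^B$ nodes, some of which may be empty.

The time axis of $f$ is divided into {\it periods} of length $3J\Delta_f$. One packet is generated per period, at a time that is uniform over the first third of the period. The time that follows is divided into $J$ consecutive {\it slots} of length $\Delta_f$. In each slot, $R$ {\it tries} are placed uniformly at random. All of these draws are independent. At each try of slot $j$, the packet advances through what remains of segment $j$ as far as the batteries allow. If it has not passed all of segment $j$ by the end of slot $j$, it is lost. The tries can be drawn by the sensor and carried in the packet.

Let $N$ now be the number of consecutive lost packets of $f$, counted backwards from a given packet and including it. The following lemma is proved in Appendix~\ref{app_small}.

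\begin{lemma} \label{lem_small}
Under the above policy, $\E[N]\leq3$.
\end{lemma}

Counting $N$ from the packet of the previous period, the age is at most $N+2$ periods. The average age of $f$ is thus at most
\begin{align}
15J\Delta_f=O\left(n^{1/(B+1)}\ln^4(2n)\right)\frac{1}{r_f},
\end{align}
which proves (\ref{eq_up_small}).

%============
\section{Converse and Computational Hardness} \label{sec_conv}

\subsection{Layered Networks}

We call a network {\it layered} if its nodes are divided into $J$ layers and every route visits all of them in order. A flow {\it crosses} a layer within an interval $I$ if one of its packets makes all of its transmissions from nodes of that layer during $I$. A fresh packet must have crossed most layers quickly. The next lemma uses this to turn a bound on crossings into a bound on the age, whatever the relays store.

\begin{lemma} \label{lem_layer}
Consider a layered network with $m$ flows of weight $1/m$, and let $\ell,\delta,\beta>0$. Suppose that, under a given policy, for every layer and every interval of length $\ell+\delta$, the expected number of flows that cross the layer within the interval is at most $\beta m$. Then the long term average age $\bar a$ of the policy satisfies
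\begin{align} \label{eq_layer}
\bar a\geq\frac{\ell}{2\beta}\left(1-\beta-\frac{\bar a}{\delta J}\right)_+^2.
\end{align}
\end{lemma}

\begin{Proof}
Pick a time $t\in[0,T]$, a flow $f$ and a layer, uniformly and independently, and let $\bar a_T\triangleq\E[a_f(t)]$. Consider the freshest packet of $f$ delivered by time $t$, if there is one. Call a layer {\it slow} if this packet's first and last transmissions in it are more than $\delta$ apart. There are at most $a_f(t)/\delta$ slow layers, so the chosen layer is slow with probability at most $\bar a_T/(\delta J)$.

Suppose that $a_f(t)\leq u<t$ and the chosen layer is not slow. Then $f$ crosses that layer within one of the intervals $[t-u+i\ell,\;t-u+(i+1)\ell+\delta]$, $0\leq i\leq\lfloor u/\ell\rfloor$. Hence,
\begin{align}
\PP\left(a_f(t)\leq u\right)\leq\beta\left(\frac{u}{\ell}+1\right)+\frac{\bar a_T}{\delta J}+\frac{u}{T}.
\end{align}
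Integrating the resulting lower bound on $\PP(a_f(t)>u)$ over $u\geq0$ gives
\begin{align}
\bar a_T\geq\frac{\left(1-\beta-\bar a_T/(\delta J)\right)_+^2}{2(\beta/\ell+1/T)}.
\end{align}
Letting $T\rightarrow\infty$ completes the proof.
\end{Proof}

We write $\pi_\nu(k)\triangleq e^{-\nu}\nu^k/k!$ for the Poisson probabilities. The mode is $\lfloor\nu\rfloor$, and by Chebyshev's inequality at most $4\sqrt\nu+1$ integers carry probability at least $3/4$. Therefore,
\begin{align} \label{eq_mode}
\pi_\nu(\lfloor\nu\rfloor)\geq\frac{1}{7\sqrt L},\qquad\mbox{for }0<\nu\leq L,\ L\geq1.
\end{align}

\subsection{A Worst-Case Network}

We now prove (\ref{eq_low}). The idea is to mix the flows so thoroughly that, whichever flows a policy moves together, some nodes see them as a Poisson burst. For $\lambda\geq1+1/B$, let
\begin{align}
L\triangleq\frac{(B+1)\lambda}{\lambda-1},\qquad K\triangleq\lceil100L^2\rceil,\qquad\sigma\triangleq\frac{L}{\lambda K},\qquad\eta\triangleq\frac{1}{50B}.
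\end{align}
Note that $B+1<L\leq(B+1)^2$ and $L-L/\lambda=B+1$.

There are $m$ flows of weight $1/m$, where $m$ is a large multiple of $K$. A layer consists of $D$ {\it stages}. For each stage, we partition the flows into blocks of size $K$, independently and uniformly at random. Each block is a node, with harvesting rate $1$ and battery size $B$, that is used by the flows in the block. The network consists of $J$ copies of this layer in series, so every route has $DJ$ nodes. The rates $1/K$ are feasible in (\ref{eq_fluid}), and thus $\rho_\infty\leq K/2$.

Fix a layer and an interval $I$ of length $L$. Call a set $S$ of flows {\it feasible} if $|S\cap v|\leq B+H_v(I)$ for every node $v$ of the layer. By (E1), the set of flows that cross the layer within $I$ is feasible under any policy. Subsets of feasible sets are feasible.

Fix $S$ of size $s\triangleq\lceil\sigma m\rceil$, and let $k\triangleq\lfloor L\rfloor$. As $m\rightarrow\infty$, the probability that $|S\cap v|=k$ for a given node tends to
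\begin{align}
\binom{K}{k}\sigma^k(1-\sigma)^{K-k}\geq\left(1-\frac{k^2}{K}\right)e^{-K\sigma^2}\pi_{L/\lambda}(k)\geq0.98\,\pi_{L/\lambda}(k).
\end{align}
Since $k-B-1=\lfloor L/\lambda\rfloor$, exchanging the two means and using (\ref{eq_mode}) gives
\begin{align}
\pi_{L/\lambda}(k)\,\pi_L(k-B-1)=\lambda^{-(B+1)}\,\pi_L(k)\,\pi_{L/\lambda}(k-B-1)\geq\frac{\lambda^{-(B+1)}}{49L}.
\end{align}
Hence, for large $m$, each node violates its constraint with probability at least
\begin{align}
p\triangleq\frac{\lambda^{-(B+1)}}{100L}.
\end{align}

Within a stage, the counts $X_v=|S\cap v|$ are multivariate hypergeometric. They are therefore negatively associated, so that $\PP(X_v\leq c_v,\ \forall v)\leq\prod_v\PP(X_v\leq c_v)$ for any constants $c_v$ \cite{joag}. The stages and the energy arrivals are independent, so $S$ is feasible with probability at most $\exp(-pDm/K)$. For large $m$, there are at most $(e/\sigma)^{2\sigma m}$ sets of size $s$. We choose
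\begin{align}
D\triangleq\left\lceil\frac{4\sigma K}{p}\ln\frac{e}{\sigma}\right\rceil=O\left(L^2\lambda^B\ln(2B\lambda)\right).
\end{align}
Then the probability that some set of size $s$ is feasible tends to $0$ as $m\rightarrow\infty$. We can thus fix $m$ and the partitions so that this probability, now over the energy arrivals only, is at most $\eta\sigma$. It is the same for all layers and all intervals of length $L$. The expected number of crossing flows is then at most $s-1+\eta\sigma m\leq(1+\eta)\sigma m$.

We apply Lemma~\ref{lem_layer} with
\begin{align}
\beta=(1+\eta)\sigma,\qquad\ell=(1-\eta)L,\qquad\delta=\eta L,\qquad J=\left\lceil\frac{1}{2\sigma\eta^2}\right\rceil.
\end{align}
Here $\beta\leq\eta$. If $\bar a\leq\ell/(2\beta)$, then $\bar a/(\delta J)\leq\eta$. So in every case,
\begin{align}
\bar a\geq\frac{\ell}{2\beta}(1-2\eta)^2\geq\frac{\lambda K}{2}(1-6\eta)\geq4^{-1/(B+1)}\lambda\,\rho_\infty.
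\end{align}
Since $J=O(\lambda LB^2)$, the routes have length
\begin{align} \label{eq_length}
DJ=O\left(B^8\lambda^{B+1}\ln(2B\lambda)\right).
\end{align}

Given $n$, define $\lambda$ by $\lambda^{B+1}=n/(C_2B^8\ln2n)$, for a large constant $C_2$. If $\lambda\geq1+1/B$, then $B\leq n$ and $\lambda\leq n$, so (\ref{eq_length}) is at most $n$, and $\Gamma(n,B)\geq(\lambda^{B+1}/4)^{1/(B+1)}$. If $\lambda<1+1/B$, then $\lambda^{B+1}\leq4$, and the same inequality follows from Lemma~\ref{lem_fluid}. This proves (\ref{eq_low}).

\subsection{Hardness of Approximation}

The convex program (\ref{eq_fluid}) can be solved to within a factor of $2$ in polynomial time. By Lemma~\ref{lem_fluid} and (\ref{eq_up_small}), this approximates $\rho$ within $O(n^{1/(B+1)}\ln^4(2n))$. One might hope to do much better on a given network by comparing with its own optimum instead of $\rho_\infty$. The next theorem rules this out in general.

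\begin{theorem} \label{thm_hard}
For every fixed $B\geq1$ and $0<\epsilon<1/(B+1)$, it is NP-hard to approximate $\rho$ within a factor $n^{1/(B+1)-\epsilon}$. This holds even if all batteries have size $B$, all harvesting rates are equal, and all weights are equal.
\end{theorem}

\begin{Proof}
We use the following result of Feige and Kilian \cite{feige}, derandomized by Zuckerman \cite{zuckerman}. For every $\xi>0$, it is NP-hard to distinguish $m$-vertex graphs with chromatic number $\chi\leq m^\xi$ from those with independence number $\alpha\leq m^\xi$. Constants in this proof may depend on $B$. We take $\xi$ small and $m$ large.

Given a graph, create one flow of weight $1/m$ per vertex. A layer contains one private node for each flow. For each clique of $B+1$ vertices, it also contains $c\triangleq\lceil3(B+2)\ln m\rceil$ nodes that are used by exactly the flows of that clique. All harvesting rates are $1$. Routes visit their nodes within a layer in any fixed order, and $J=m$ layers are placed in series. The network has polynomial size, and $n=O(m^{B+1}\ln m)$.

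Suppose that $\chi\leq m^\xi$. Every $\ln(2n)$ time units, let all flows of one color send a packet, with the colors taken cyclically, and discard blocked packets. A node carries at most one flow of each color. A packet is therefore delivered if every node on its route harvested a unit in the preceding $\ln(2n)$ time units. These events have probability at least $1/2$ and are independent across the packets of a flow. Hence, $\rho=O(m^\xi\ln m)$.

Suppose instead that $\alpha\leq m^\xi$. Fix a layer and an interval of length $1$. With probability at least $1-m^{B+1}(1-1/e)^c\geq1-1/m$, every clique of $B+1$ vertices has a node that harvests nothing in the interval. By (E1), the crossing flows then contain no such clique. By the Erd\H{o}s--Szekeres bound on Ramsey numbers, there are fewer than $\binom{B+\alpha}{B}\leq(\alpha+1)^B$ of them. Lemma~\ref{lem_layer} applies with $\ell=\delta=1/2$ and $\beta=((\alpha+1)^B+1)/m\leq1/4$. It gives $\bar a\geq\min\{m/8,1/(16\beta)\}$, so $\rho=\Omega(m^{1-B\xi})$.

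The two cases differ by a factor $\Omega(m^{1-(B+1)\xi}/\ln m)$, which exceeds $n^{1/(B+1)-\epsilon}$ when $\xi$ is small enough.
\end{Proof}

%============
\section{The Line Network}

In this section, one flow of unit weight passes through $n$ nodes, each with harvesting rate $\mu$ and battery size $B$. Here $\rho_\infty=1/(2\mu)$.

\begin{theorem} \label{thm_line}
Let $\theta\triangleq(\ln n)/B$. As $n\rightarrow\infty$, uniformly in $B\geq1$,
\begin{align}
\rho=(1+o(1))\,\frac{1}{2\mu}\cdot\frac{\theta}{1-e^{-\theta}}.
\end{align}
This is achieved by a periodic sensor and relays that forward or discard at once.
\end{theorem}

\begin{Proof}
Let $\mu=1$, write $\phi(\theta)\triangleq\theta/(1-e^{-\theta})$, and fix $0<\eta<1$. We use $1\leq\phi(\theta)\leq1+\theta$ and $\phi((1+\eta)\theta)\leq(1+\eta)\phi(\theta)$.

{\it Achievability.} Let $\theta'\triangleq\max\{(1+\eta)\theta,\eta\}$, and make an attempt every $x\triangleq(1+\eta)\phi(\theta')$ time units. If the attempt at $t$ fails, then by (E2) there are a node $v$ and an integer $\ell\geq1$ with $\ell-H_v((t-\ell x,t))\geq B$. By the Chernoff bound, the probability that this holds for a given $\ell$ and some $v$ is at most
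\begin{align}
n\,e^{-\theta'B}\exp\left(\ell\theta'-\ell x(1-e^{-\theta'})\right)\leq q_\ell\triangleq n^{-\eta}e^{-\eta^2\ell}.
\end{align}
If the attempt at $t-\ell x$ also failed, we repeat the argument there, and so on. This covers a run of $N$ failures by disjoint intervals, in which the arrivals are independent. Hence,
\begin{align}
\E[N]\leq\sum_{j\geq1}j\Big(\sum_\ell q_\ell\Big)^{j-1}\sum_\ell\ell q_\ell=o(1).
\end{align}
The average age is at most $x(1/2+o(1))$, and $x\leq(1+\eta)^2\phi(\theta)$.

{\it Converse.} For $L>0$, let $\kappa\triangleq B+\E[\min_vH_v([0,L])]$. By (E1), the expected number of packets that are both generated and delivered in a given interval of length $L$ is at most $\kappa$. Let $d_i$ be the delays of the packets delivered by time $T$. Integrating over the position of the interval gives
\begin{align}
\E\Big[\sum_i(L-d_i)_+\Big]\leq\kappa(T+L).
\end{align}
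For $u\leq L$, packet $i$ keeps the age at or below $u$ for at most $(u-d_i)_+\leq(u/L)(L-d_i)_+$ time units. So the long term expected fraction of time with age at most $u$ is at most $\kappa u/L$. Integrating over $0\leq u\leq L/\kappa$ gives
\begin{align} \label{e_line_low}
\rho\geq\frac{L}{2\left(B+\E[\min_vH_v([0,L])]\right)},\qquad\forall L>0.
\end{align}

If $\theta\leq\eta$, Lemma~\ref{lem_fluid} already gives $\rho\geq\phi(\theta)/(2(1+\eta))$. Otherwise, let
\begin{align}
g\triangleq1-e^{-\theta}-\theta e^{-\theta},\qquad L\triangleq\frac{(1-\eta)\ln n}{g},\qquad\nu\triangleq Le^{-\theta},\qquad k\triangleq\lfloor\nu\rfloor.
\end{align}
Then $L$ is of order $\ln n$, with constants that depend only on $\eta$. We have $\theta(\nu-k)\leq\ln L$. This is clear if $\theta\leq\ln L$, and otherwise it holds because $k=0$ and $\theta e^{-\theta}$ decreases for $\theta\geq1$. By (\ref{eq_mode}),
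\begin{align}
\pi_L(k)=\pi_\nu(k)\,e^{-Lg-\theta(\nu-k)}\geq\frac{n^{-(1-\eta)}}{7L^{3/2}}.
\end{align}
Thus $\min_vH_v([0,L])>k$ with probability at most $\exp(-n^\eta/(7L^{3/2}))$. By the Cauchy--Schwarz inequality, the expectation in (\ref{e_line_low}) is at most $\nu+o(1)$. Since $B=Lg/((1-\eta)\theta)$, we have $B+\nu\leq L/((1-\eta)\phi(\theta))$. Therefore $\rho\geq(1-\eta-o(1))\phi(\theta)/2$. Letting $\eta\rightarrow0$ completes the proof.
\end{Proof}

With unit batteries, Theorem~\ref{thm_line} gives an age of about $(\ln n)/(2\mu)$. This should be compared with the age $n/\mu$ of nodes that transmit at every energy arrival \cite{yates-line}, and with the worst-case price of about $\sqrt n$ when batteries are shared. When $B=(\ln n)/\theta$, the price tends to $\theta/(1-e^{-\theta})$ on a line and to $e^\theta$ in the worst network.

%============
\section{Conclusion and Discussion}

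The price of finite batteries for status updating has been determined over all multi-hop energy harvesting networks with fixed routes. It is $n^{1/(B+1)}$ up to polylogarithmic factors, and $(1+o(1))\,n^{1/B}$ once $B$ grows faster than $\sqrt{\ln n}$. The battery size that a designer must provide therefore grows with the logarithm of the route length, and not with the size of the network. In the worst case, timetables drawn in advance match a centralized scheduler that knows the future, to within the same factors. For fixed $B$, no polynomial-time algorithm approximates the optimal age with a better exponent unless P${}={}$NP.

We note what has not been settled. For fixed $B$, a polylogarithmic gap remains between (\ref{eq_up_small}) and (\ref{eq_low}). We have not optimized the absolute constants, and they are too large for the bounds to be useful numerically on small networks. The results concern the worst network and the line, and do not give the exact optimal policy of a given network.

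Several extensions would be of interest. One is to let a flow split over several routes. A slow relay can then stay empty for many periods of a fast flow, and our bounds on runs of losses no longer apply. Others are to include interference, service times, erasures, or the random battery recharge model of \cite{arafa}. Finally, it would be useful to identify the topologies, such as trees, on which the price may stay logarithmic in $n$, as it does on the line.

%================================
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem_large}} \label{app_large}

We condition on the attempt times of $f$, which are at least $T_f$ apart. Let $X_v(I)$ be the number of attempts during $I$ by flows whose routes contain $v$. Suppose that the attempt of $f$ at time $t$ fails because $v\in P_f$ is empty. Take $s$ from (E2), and let
\begin{align}
\ell=\lceil\mu_v(t-s)\rceil,\qquad I=\left[t-\frac{\ell}{\mu_v},\,t\right),\qquad I'=\left[t-\frac{\ell-1}{\mu_v},\,t\right).
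\end{align}
Since $I'\subset(s,t)$ and $[s,t)\subset I$, we have
\begin{align} \label{eq_witness}
X_v(I)-H_v(I')\geq B.
\end{align}
We call any pair $(v,\ell)$, with $v\in P_f$ and $\ell\geq1$, that satisfies (\ref{eq_witness}) a {\it witness} for the attempt. Its {\it size} is $\ell+X_v(I)$. Witnesses for two different attempts {\it conflict} if their intervals $I$ intersect, or if some frame of a flow other than $f$ contributes to both of their counts $X_v(I)$.

{\it Step 1: conflicts are few.} Consider a set of attempts of $f$, each with one chosen witness of size $k$. Since $\mu_v\geq r_f\geq1/T_f$, each interval has length at most $kT_f$. So each interval meets at most $2k$ others, and each point in time lies in at most $k$ of them. A witness involves at most $k$ frames, and each frame has $B$ attempts. Hence, a witness conflicts with at most $2k+Bk^2\leq4Bk^2-1$ others.

{\it Step 2: a product bound.} Let $\varepsilon\triangleq1/(3(B+1)^2)$ and $y\triangleq ze^\varepsilon$. Fix $b$ attempts of $f$ and pairs $(v_i,\ell_i)$, $1\leq i\leq b$, whose intervals $I_i$ are disjoint. Let $\mathcal A$ be the event that these pairs are witnesses of size $k$ and no two conflict. Write $X_i\triangleq X_{v_i}(I_i)$ and $H_i\triangleq H_{v_i}(I_i')$. On $\mathcal A$,
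\begin{align} \label{eq_tilt}
1\leq\prod_iz^{X_i-H_i-B}e^{\varepsilon(\ell_i+X_i-k)}=\prod_iz^{-B}e^{\varepsilon(\ell_i-k)}\,y^{X_i}z^{-H_i}.
\end{align}
The $H_i$ are independent of each other and of all attempts, and $\E[z^{-H_i}]=\exp(-(\ell_i-1)(1-1/z))$.

Flow $f$ contributes at most $|I_i|/T_f$ attempts to $X_i$, and so a factor of at most $\exp((y-1)|I_i|/T_f)$ to $y^{X_i}$. For a frame $c$ of a flow $g\neq f$, let $X_{c,i}$ be its contribution to $X_i$. On $\mathcal A$, this is nonzero for at most one $i$, so
\begin{align}
\prod_iy^{X_{c,i}}=1+\sum_i\left(y^{X_{c,i}}-1\right).
\end{align}
The right hand sides are positive and independent across frames, and each has expectation at most $\prod_i\E[y^{X_{c,i}}]$. The variable $X_{c,i}$ counts the points of a randomly shifted lattice in a fixed interval, so it is a constant integer plus a Bernoulli variable. Hence $\E[y^{X_{c,i}}]\leq\exp((y-1)\E[X_{c,i}])$. If $v_i\in P_g$, the means $\E[X_{c,i}]$ of the frames of $g$ add up to at most $|I_i|/T_g$. By (\ref{eq_fluid}),
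\begin{align}
\sum_{g:\,v_i\in P_g}\frac{|I_i|}{T_g}\leq\frac{\ell_i}{\lambda}.
\end{align}
Taking expectations in (\ref{eq_tilt}) therefore gives
\begin{align}
\PP(\mathcal A)\leq\prod_ie\,z^{-B}e^{-\varepsilon k}\exp\left(\ell_i\left[\varepsilon+\frac{y-1}{\lambda}-\left(1-\frac1z\right)\right]\right).
\end{align}
Now $(y-1)/\lambda=(e^\varepsilon-1/z)B/(B+1)$ and $e^\varepsilon\leq1+2\varepsilon$. Also $z\geq e^{1/B}$, which gives $1-1/z\geq1/(B+1)$. The square bracket is thus at most $3\varepsilon-(1-1/z)/(B+1)\leq0$.

There are at most $nk$ choices for each pair $(v_i,\ell_i)$. So $b$ given attempts have pairwise non-conflicting witnesses of size $k$ with probability at most $q_k^b$, where
\begin{align}
q_k\triangleq e\,nk\,z^{-B}e^{-\varepsilon k}=e\,k\,e^{-\varepsilon k}(2B)^{-C_1}.
\end{align}

{\it Step 3: runs of failures.} Suppose that $N\geq j$, and choose a witness for each of the last $j$ attempts. Since $\sum_{k\geq1}1/(k(k+1))=1$, for some $k$ at least $j/(2k^2)$ of these witnesses have size $k$. By Step 1, a greedy selection finds $b=\lceil j/D_k\rceil$ of them with no conflicts, where $D_k\triangleq8Bk^4$. Since $\binom jb\leq(eD_k)^b$,
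\begin{align}
\E[N]=\sum_{j\geq1}\PP(N\geq j)\leq\sum_{k\geq1}D_k\sum_{b\geq1}\left(eD_kq_k\right)^b.
\end{align}
Finally,
\begin{align}
\sum_{k\geq1}D_k^2q_k=O\left(B^2\varepsilon^{-10}\right)(2B)^{-C_1}=O\left(B^{22}\right)(2B)^{-C_1}.
\end{align}
We choose $C_1$ so that $2e\sum_kD_k^2q_k\leq1/B$ for all $B$. Then $eD_kq_k\leq1/2$ for every $k$, and $\E[N]\leq1/B$. This completes the proof.

\subsection{Proof of Lemma~\ref{lem_small}} \label{app_small}

Let $\tau_v\triangleq h/\mu_v$. By (\ref{eq_fluid}) and (\ref{eq_par_small}),
\begin{align} \label{eq_tau}
\tau_v\leq\frac{\Delta_g}{256BR^2},\qquad\mbox{whenever }v\in P_g.
\end{align}
We say that a packet {\it claims} all nodes of segment $j$ at each try of its slot $j$, whether or not it uses them. Claims do not depend on the energy arrivals, and the claims of different packets are independent. A packet uses a node at most once, and only when it claims it.

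For a try of $f$ at time $t$, the {\it window} of a node $v\in P_f$ is $[t-\tau_v,t)$. All windows of a packet of $f$ lie between $\Delta_f$ before the start of its period and $2J\Delta_f$ after it. These time ranges are disjoint for different packets of $f$.

A {\it witness} for a try of $f$ consists of a node $v$ of its segment and a set of $B$ packets of other flows, each of which claims $v$ in the window. A packet of $f$ is {\it dry} if, at one of its tries, some node of the corresponding segment harvests fewer than $B$ units in its window. By (E3), if a packet is not dry and one of its tries has no witness, then the packet, if not already lost, has passed that segment after this try. So a lost packet is either dry or has a slot in which every try has a witness.

We fix a rule that selects one witness, when there is one, as a function of the segment, the time of the try and the claims of the other flows. Number the tries of a slot in the order in which they are drawn. A try is {\it old} if some packet in the selected witness of an earlier-numbered try of the slot claims some node of $P_f$ in that node's window for the present try. A packet of $f$ is {\it degenerate} if at least $R/2$ tries are old in one of its slots.

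If a lost packet is neither dry nor degenerate, then it has a slot with $R/2$ tries that have witnesses and are not old. The selected witnesses of these tries have pairwise disjoint sets of packets. We call a slot, together with $R/2$ of its tries and witnesses for them with pairwise disjoint sets of packets, a {\it certificate}. Thus, if $N\geq j$, then among the last $j$ packets at least $j/3$ are dry, or at least $j/3$ are degenerate, or at least $j/3$ have certificates. We bound the three probabilities in turn.

{\it Dry packets.} A Poisson variable of mean $h$ is less than $B$ with probability at most $2^Be^{-h/2}$. Given the tries, a packet is therefore dry with probability at most $nR\,2^Be^{-h/2}=1/64$. These events involve disjoint time ranges, so they are conditionally independent. The probability that at least $j/3$ of $j$ packets are dry is at most $2^j64^{-j/3}=2^{-j}$.

{\it Degenerate packets.} Fix a slot of $f$ and a packet of a flow $g\neq f$. By (\ref{eq_tau}), the window of any node shared by $f$ and $g$ has length at most
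\begin{align}
\tau\triangleq\frac{\min\{\Delta_f,\Delta_g\}}{256BR^2}.
\end{align}
The slot, extended backwards by $\tau$, meets at most $2\Delta_f/\Delta_g+2$ slots of the packet of $g$. Consider the times $t$ in the slot for which this packet claims some $v\in P_f$ during $[t-\tau_v,t)$. They form a set of measure at most
\begin{align}
R\left(\frac{2\Delta_f}{\Delta_g}+2\right)\tau\leq\frac{\Delta_f}{64BR}.
\end{align}
The earlier witnesses contain at most $BR$ packets. So, given the claims of the other flows, the position of the slot and the earlier tries, a try is old with probability at most $1/64$. A packet is then degenerate with probability at most
\begin{align}
J\,2^R\,64^{-R/2}=J4^{-R}\leq\frac{1}{64}.
\end{align}
Given the claims of the other flows, these events are independent across the packets of $f$. The probability that at least $j/3$ of $j$ packets are degenerate is again at most $2^{-j}$.

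{\it Packets with certificates.} We condition on the tries of $f$. The time of each try of a flow $g$ has density at most $1/(J\Delta_g)$, supported within its own period. For a fixed node $v$ and a fixed window, the probabilities that the packets of other flows claim $v$ in the window thus add up to at most
\begin{align}
\sum_{g:\,v\in P_g}\frac{R\tau_v}{J\Delta_g}\leq\frac{1}{256BRJ}\leq\frac{1}{64J}.
\end{align}
Distinct packets are independent, and a segment has at most $J^B$ nodes. So the probabilities of all possible witnesses for a given try add up to at most $J^B(64J)^{-B}\leq1/64$. By the same independence, $b$ given packets of $f$ have certificates that share no packet with probability at most
\begin{align}
\left(J\,2^R\,64^{-R/2}\right)^b=\left(J4^{-R}\right)^b.
\end{align}

Choose one certificate for each packet of $f$ that has one. A certificate contains $BR/2$ packets of other flows. Each of them has $JR$ tries, and so appears in the certificates of at most $JR$ packets of $f$. Hence, a certificate shares packets with fewer than $M\triangleq BR^2J$ others. If at least $j/3$ of $j$ packets have certificates, then $b=\lceil j/(3M)\rceil$ of them have certificates that share no packet. The probability of this is at most
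\begin{align}
\binom jb\left(J4^{-R}\right)^b\leq\left(3eMJ4^{-R}\right)^b\leq\left(\frac{3e}{64M}\right)^b,
\end{align}
because $4^R\geq64M^2J$. Each value of $b$ corresponds to $3M$ values of $j$, so these probabilities add up to less than $1$ over $j\geq1$.

Summing the three bounds over $j\geq1$ gives $\E[N]\leq3$. This completes the proof.

%============
\end{document}
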